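\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Dominant poles and exact tail asymptotics for the\\ GI/GI/$s$ queue in the Halfin--Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dominant pole approximation (DPA) replaces the tail of a stationary queue by a single exponential term. We prove that for the GI/GI/$s$ queue with light tails the DPA holds uniformly in the number of servers in the Halfin--Whitt regime. Its relative error at level $N$ is $O(e^{-DN/\sqrt s})$, and its front factor converges to a positive constant, which we express through an optimal stopping problem. We also find the exact tail asymptotics of the limiting queue for every service distribution with finite variance, and for regularly varying service times with infinite variance. In the first case the tail is asymptotic to a positive multiple of $e^{-\theta x}$, with $\theta$ Kingman's exponent, if and only if the third moment is finite. In the second case it equals the known Gaussian upper bound times a factor that tends to $e^{-\beta^2/2}$, where $\beta$ is the spare capacity parameter.
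\end{abstract}

\section{Introduction}
When the nearest singularity of a generating function is a simple pole, the location of the pole gives the decay rate of the coefficients and the residue gives the front factor. This is the dominant pole approximation (DPA). For the number $Q$ of waiting customers in a GI/GI/$s$ queue with light tails it reads
\begin{equation}\label{dpa}
\PP(Q\ge N)\approx \tilde h_s\, Z_0^{-N}.
\end{equation}
For fixed $s$ and $N\to\infty$, results of this type go back to Takahashi \cite{Tak} and Sadowsky and Szpankowski \cite{SS}. The pole $Z_0$ solves a scalar equation. The front factor has no closed form in general and is usually approximated heuristically \cite{ACW}. These results do not say how large $N$ must be when $s$ is large, or what happens to $\tilde h_s$.

Janssen and van Leeuwaarden \cite{JvL} answered both questions for a discrete queue fed by many sources, which for Poisson demand is the M/D/$s$ queue. Although the poles cluster as $s\to\infty$, they showed that \eqref{dpa} has relative error $O(e^{-DN/\sqrt s})$, and that the front factor tends to a constant $h(\beta)$ of the Gaussian random walk. Their proof uses a product formula for the generating function, which is specific to deterministic service. This paper treats general service times.

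\vspace{.5cm}
\noindent{\bf Many servers and general service times.}
In the regime of Halfin and Whitt \cite{HW} the mean service time is one and the arrival rate is $s-\beta\sqrt s+o(\sqrt s)$. Let $\sigma^2$ be the sum of the squared coefficients of variation of the interarrival and service times, and put $\theta=2\beta/\sigma^2$. Reed \cite{Reed} found the process limit for general service times. In steady state, $Q/\sqrt s$ converges to a limit $Y$ for exponential \cite{HW}, deterministic \cite{JMM}, finitely supported lattice \cite{GM} and sufficiently smooth \cite{AR} service distributions.

To our knowledge, exact asymptotics for $\PP(Y>x)$ are available only where the model becomes one-dimensional, as in \cite{HW,JMM,Whitt}. Elsewhere the results are logarithmic. Gamarnik and Mom\v{c}ilovi\'c \cite{GM} identified the exponent $\theta$ for finitely supported lattice service times. Gamarnik and Goldberg \cite{GG} bounded the queue by the supremum $M$ of a Gaussian process. This gave the logarithmic upper bound in general, and they proved a matching lower bound for Poisson arrivals. Goldberg and Li \cite{GL} did the same for Pareto-type service times with infinite variance.

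We prove that under light tails, and mild regularity conditions,
\begin{equation}\label{main}
\PP(Q\ge N)=\tilde h_s\,Z_0^{-N}\big(1+O(e^{-DN/\sqrt s})\big),\qquad \tilde h_s\to h\in(0,\infty),
\end{equation}
uniformly in $N\ge1$ and large $s$. In particular the limits $s\to\infty$ and $N/\sqrt s\to\infty$ may be taken in either order, or together. For the limit $Y$ no light tails or regularity are needed. We show that $\PP(Y>x)\sim he^{-\theta x}$ whenever the service time has a finite third moment, and we find the exact asymptotics that take over when the third or the second moment is infinite.

\vspace{.5cm}
\noindent{\bf How to find a pole without a generating function?}
We start from a formula of Pollaczek--Khinchine type, which expresses the transform of the waiting time through the states in which some server is idle. The law of these states is unknown. We show, however, that the residual service times are within $O(\sqrt s)$ of equilibrium, with exponential moments of all orders on that scale. This is enough to continue the transform across the dominant pole to a strip whose width does not shrink after scaling.

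To identify the residue we write $Y$ as the value of a game. A renewal process moves along a fixed Gaussian path, and must be stopped at one of its epochs with the path as high as possible. A player free to stop anywhere would collect $M$. The front factor measures what is lost by having to stop at a renewal epoch. We compute it with the change of measure of Siegmund and Yakir \cite{SY}, in the form that Dieker and Yakir \cite{DY} used for Pickands' constants.

\vspace{.5cm}
\noindent{\bf Outline of the paper.}
Section~\ref{s2} sets up the model and Section~\ref{s3} states the results. Section~\ref{s4} proves \eqref{main}. Section~\ref{s5} derives the tail of $Y$, and with it the front factor. The representation of $Y$ is proved in the appendix.

\section{Model description and preliminaries}\label{s2}
There are $s$ servers and service is first-come-first-served. The service times $S_j$ are independent copies of $S>0$, with law $F$ and tail $\bar F$. We assume $\E S=1$ and $\E S^{1+\eps}<\infty$ for some $\eps\in(0,1]$. Independently, the arrival epochs $\cdots<a_0\le0<a_1<\cdots$ form a stationary renewal process with interarrival times distributed as $T/\lambda$, where $T>0$, $\E T=1$ and $c_a^2=\Var T<\infty$. The laws of $S$ and $T$ are fixed, $\sigma^2=c_a^2+\Var S>0$, and
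\begin{equation}
(s-\lambda)/\sqrt s\to\beta\in(0,\infty),\qquad s\to\infty.
\end{equation}
Constants $C$ and $\eps$ do not depend on $s$ and may change from line to line.

We use the stationary version obtained by starting empty in the remote past. The epoch $b_j$ at which customer $j$ starts service is nondecreasing in $j$. It is measurable for $\mathcal G_{j-1}$, the $\sigma$-field generated by all arrival epochs and by $S_i$, $i<j$. Let $A(t,t']$ and $K(t,t']$ count arrivals and service starts; both have mean $\lambda(t'-t)$. Let $Q(t)$ be the number of waiting customers, $I(t)$ the number of idle servers and $W$ the waiting time of a typical customer. The distributional Little's law \cite{HN} states that
\begin{equation}\label{little}
\PP(Q\ge N)=\PP(W>a_N),\qquad N\ge1,
\end{equation}
where on the right $a_N$ is taken independent of $W$.

If $F$ is lattice with span $d$, let $\G=d\mathbb Z$ and let $m$ be $d$ times counting measure. Otherwise let $d=0$, $\G=\R$ and let $m$ be Lebesgue measure. Write $\G_+=\G\cap[0,\infty)$. Let $0=R_0<R_1<\cdots$ be a random walk with step law $F$, independent of everything else. Let $U=\sum_{n\ge0}F^{*n}$ and $U(t)=U[0,t]$, and let $\Gamma_t$ be the law of $\min\{R_n:R_n>t\}-t$. Let $S_e$ have density $\bar F$ and tail $\bar F_e$. For $t\ge0$ we have the standard identities \cite[Ch.~V]{Asm}
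\begin{equation}\label{ren}
U*\bar F=1,\quad U*\bar F_e(t)=U(t)-t,\quad \E U(t-S_e)=t,\quad \bar\Gamma_t(y)=\int_{[0,t]}\bar F(t+y-r)\,U(dr).
\end{equation}
As $t\to\infty$ in $\G$, $\Gamma_t$ converges weakly. If $\E S^2<\infty$, its mean $U(t)-t$ converges to the mean $\mu=\frac12(\E S^2+d)$ of the limit.

Part (a) of the next lemma is the stationary form of Reed's equation \cite{Reed}. Put
\begin{equation}\label{z}
z(t)=\int\big(A(t-u,t]-su\big)F(du)+\sum_{b_j\le t}\big(\one\{S_j>t-b_j\}-\bar F(t-b_j)\big).
\end{equation}

\begin{lem}\label{reed}
{\rm(a)} $Q-I=z+F*Q$. Moreover $|z+I|\le|z|$, $\E(z+I)=0$ and $\E z(0)^2\le Cs$.

\noindent{\rm(b)} For $u\le L$ in $\G_+$,
\[
Q(-u)-Q(0)=\int_{[0,L]}(z+I)(-t)\,(\delta_u*U-U)(dt)+e_L,
\]
where $\sup_s\E|e_L|/s\to0$ as $L\to\infty$ with $u$ fixed.
\end{lem}
\begin{proof}
(a) We have $s-I(t)=\sum_{b_j\le t}\one\{S_j>t-b_j\}$ and $\sum_{b_j\le t}\bar F(t-b_j)=\int K(t-u,t]F(du)$. Substituting $K(t-u,t]=A(t-u,t]-Q(t)+Q(t-u)$ gives the equation. As $QI=0$, it follows that $0\le I\le z^-$. Also $\E I=s-\lambda=-\E z$. The sum in \eqref{z} consists of martingale differences and has variance at most $\lambda$, and $\Var A(0,u]\le C(1+\lambda u)$.

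(b) Iterate $Q=z+I+F*Q$ along the walk, from $0$ and from $u$, until it passes $L$. This gives the formula with $e_L=\int Q(-L-y)(\Gamma_{L-u}-\Gamma_L)(dy)$. Since $\E|Q(t)-Q(t')|\le2s|t-t'|$, coupling the two overshoots gives $\E|e_L|\le2s\int_0^\infty|\bar\Gamma_L-\bar\Gamma_{L-u}|\,dy$. The integral over $[0,y_0]$ tends to zero by weak convergence. By \eqref{ren}, $0\le\bar\Gamma_L(y)-\bar\Gamma_{L-u}(y+u)\le U(u)\bar F(y)$. So the rest is at most $U(u)\bar F_e(y_0)+u\bar\Gamma_{L-u}(y_0)$, which is uniformly small for large $y_0$.
\end{proof}

Let $\xi_0$ be the centred Gaussian process on $\R$ with stationary increments, $\xi_0(0)=0$ and variance $v(|t|)$, where
\begin{equation}\label{v}
v(t)=c_a^2t+\int_0^t\big(2U(u)-2u-1\big)\,du .
\end{equation}
The integral is the variance of the number of points in $(0,t]$ of a stationary renewal process with law $F$. We have $v(t)\le C(t+t^{2-\eps})$. Hence $\xi_0$ has continuous paths, $\xi_0(t)/t\to0$, and its oscillation on a unit interval has Gaussian tails \cite[Ch.~1--2]{AT}. Put
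\[
\xi(t)=\xi_0(t)-\beta t,\qquad M=\sup_{t\ge0}\xi(t).
\]
Then $\E M<\infty$. The variable $M$ is the upper bound used in \cite{GG,GL}.

\section{Overview and results}\label{s3}
For a function $f$ of at most linear growth, define
\begin{equation}
\V f(a)=\sup_\tau\ \E_R\, f(a+R_\tau),
\end{equation}
where $\tau$ runs over the stopping times of the walk $(R_n)$ with finite mean. The expectation is over the walk only. If $f$ is random, it is held fixed and the stopping rule may depend on all of it.

\begin{prop}\label{limit}
As $s\to\infty$, both $Q/\sqrt s$ and $\sqrt s\,W$ converge in law to $Y=\V\xi(0)$.
\end{prop}

Convergence is known in the cases listed in the introduction. What we need is the formula for $Y$, which gives $Y\le M$ at once.

Suppose that $\E S^2<\infty$. Put $\theta=2\beta/\sigma^2$ and $\chi(u)=\xi_0(u)-\frac\theta2v(|u|)$. The limit $\M\chi=\lim_{t\to\infty}\V\chi(-t)$, taken in $\G$, exists by Lemma~\ref{value}. It is the value of the game when the walk comes in from $-\infty$. Define
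\begin{equation}\label{h}
\mathcal H=\E\bigg[\frac{e^{\theta\M\chi}}{\int_\G e^{\theta\chi}\,dm}\bigg],\qquad
v_0=\tfrac12(\E S^2)^2-\tfrac13\E S^3-\tfrac16d^2,\qquad
h=\frac{\mathcal H}{\beta\theta}\,e^{\theta^2v_0/2}.
\end{equation}
With $\sup\chi$ in place of $\M\chi$, the first expression is a generalized Pickands constant \cite{Deb} in the form of \cite{DY}.

Our main result is the following. Recall that $F$ is spread out if some convolution power of it has an absolutely continuous component.

\begin{thm}\label{T1}
Assume that $S$ and $T$ have a finite exponential moment, that the law of $T$ has an absolutely continuous component, and that $F$ is spread out or lattice. For large $s$ the equation $\E e^{p(S/s-T/\lambda)}=1$ has a unique root $p_0>0$, and $p_0\sim\theta\sqrt s$. Put $Z_0=\E e^{p_0S/s}$. There are $D>0$ and numbers $h_s$, $\tilde h_s$, both converging to $h\in(0,\infty)$, such that
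\begin{align}
\PP(W>y)&=h_s\,e^{-p_0y}\big(1+O(e^{-D\sqrt s\,y})\big),\label{Wtail}\\
\PP(Q\ge N)&=\tilde h_s\,Z_0^{-N}\big(1+O(e^{-DN/\sqrt s})\big),\label{Qtail}
\end{align}
uniformly in $y\ge0$, $N\ge1$ and all large $s$.
\end{thm}

The next two theorems need only the assumptions of Section~\ref{s2} and those stated in them.

\begin{thm}\label{T2}
If $\E S^2<\infty$, then $0<\mathcal H<\infty$ and, as $x\to\infty$,
\begin{equation}\label{Psi}
\PP(Y>x)\sim\mathcal H\,\Psi(x),\qquad \Psi(x)=\int_{\G_+}\PP(\xi(t)>x)\,m(dt).
\end{equation}
If $\E S^3<\infty$, then $\PP(Y>x)\sim he^{-\theta x}$. If $\E S^3=\infty$, then $\PP(Y>x)=o(e^{-\theta x})$.
\end{thm}

The function $\Psi$ is explicit, as $\xi(t)$ is normal with mean $-\beta t$ and variance \eqref{v}. The theorem shows, for example, that lognormal service times give an asymptotically exponential tail in the limit. It also shows that an infinite third moment makes the tail lighter than the two-moment prediction.

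\begin{thm}\label{T3}
If $\bar F$ is regularly varying with index $-\alpha$, $1<\alpha<2$, then, as $x\to\infty$,
\begin{equation}
\PP(Y>x)\sim e^{-\beta^2/2}\,\PP(M>x).
\end{equation}
\end{thm}

The factor depends neither on $\alpha$ nor on the arrival process. For sufficiently smooth $v$, explicit asymptotics of $\PP(M>x)$ are given in \cite{Die}. Taking logarithms in Theorems~\ref{T2} and~\ref{T3} gives the exponents conjectured for general renewal arrivals in \cite{GG,GL}.

We do not obtain a rate for $h_s\to h$, whereas \cite{JvL} has the rate $s^{-1/2}$ for its model. Nor do we have a closed form for $\mathcal H$ in general.

\section{DPA through contour integration}\label{s4}
Throughout this section the assumptions of Theorem~\ref{T1} hold.

\subsection{A Pollaczek--Khinchine formula}
Let $\mathcal N(t)=\#\{n\ge0:R_n\le t\}$. For a number $\zeta$ put $U_\zeta=\sum_{n\ge0}\zeta^nF^{*n}$ and
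\begin{equation}\label{g}
g(t)=\E\zeta^{\mathcal N(t)}=1-(1-\zeta)U_\zeta[0,t],
\end{equation}
so that $g(t)=1$ for $t<0$. Let $r_1,\dots,r_s$ be the workloads of the servers at time $0$. Exactly $I=I(0)$ of them vanish. If $I>0$, the others are residual service times.

\begin{prop}\label{PK}
For $p>0$ and $\zeta=\E e^{-pT/\lambda}$ we have, as an identity in $[0,\infty]$,
\begin{equation}\label{pk}
\frac{\E e^{pW}}p=\frac1\lambda\,\E\bigg[e^{-pa_1}\int_{[0,\infty)}e^{pt}\prod_{i:\,r_i>0}g(t-r_i)\,\sum_{k=0}^{I-1}g(t)^kg(t-)^{I-1-k}\;U_\zeta(dt)\bigg].
\end{equation}
\end{prop}

Transform equations for this queue go back to Pollaczek \cite{Pol} and de Smit \cite{dS}. The telescoping argument below is in the spirit of Bene\v{s}'s single-server formula \cite{Ben}.

\begin{proof}
Let $w$ be the workload vector seen by an arrival, so that $W=\min_iw_i$. The next arrival sees $\tilde w^+$, where $\tilde w$ is obtained by adding a service time to a smallest coordinate and subtracting an interarrival time from all coordinates. Up to ordering, $w$ and $\tilde w^+$ have the same law.

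If the positive parts are omitted from this recursion, the servers run independent renewal processes. Let $\mathcal N_w(t)=\sum_i\mathcal N_i(t-w_i)$, with independent copies $\mathcal N_i$ of $\mathcal N$, and let $A_n$ be a sum of $n$ interarrival times. The probability that the smallest coordinate exceeds $y$ after $n$ such steps from $w$ is then $G_n(w,y)=\PP(\mathcal N_w(y+A_n)\le n)$. It increases with $w$, and it tends to zero as $n\to\infty$ because $\lambda<s$. Since $\E G_{n+1}(w,y)=\E G_n(\tilde w,y)$,
\[
\PP(W>y)=\sum_{n\ge0}\E\big[G_n(\tilde w^+,y)-G_n(\tilde w,y)\big].
\]
All terms are nonnegative. Multiply by $e^{py}$, integrate over $\R$ and use $\sum_n\zeta^n\one\{k\le n\}=\zeta^k/(1-\zeta)$. This gives
\begin{equation}\label{pk0}
\frac{\E e^{pW}}p=\frac1{1-\zeta}\,\E\int_\R e^{pt}\Big(\prod_ig(t-\tilde w_i^+)-\prod_ig(t-\tilde w_i)\Big)dt.
\end{equation}

Let $w'$ be the vector just after the service time is added, let $T'$ be the following interarrival time, and put $\Pi_u(t)=\prod_ig(t-\max(w_i',u))$. The integral in \eqref{pk0} equals $e^{-pT'}\int e^{pt}(\Pi_{T'}(t)-\Pi_0(t))\,dt$. Split $[0,T']$ into intervals $[u_0,u_1]$ on which the set of idle servers is constant, of size $n$ say. By Fubini's theorem such an interval contributes
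\[
\int_{u_0}^{u_1}e^{-p(T'-u)}\int_{[0,\infty)}e^{pt}\prod_{i:\,w_i'>u}g\big(t-(w_i'-u)\big)\,(-dg^n)(t)\,du .
\]
By \eqref{g}, $-dg^n=(1-\zeta)\sum_{k<n}g(t)^kg(t-)^{n-1-k}U_\zeta(dt)$. The Palm inversion formula now gives \eqref{pk}.
\end{proof}

\subsection{Expansion of the renewal terms}
For complex measures on $\G_+$ write $\|\nu\|=\int e^{\eps t}|\nu|(dt)$, and regard $m$ as a measure on $\G_+$. For small $\eps$ we have $\|U-m\|<\infty$. For spread-out $F$ this is Stone's theorem \cite{Sto}, \cite[Sec.~VII.2]{Asm}. For lattice $F$ it holds because $1/(1-\E x^{S/d})$ is analytic in a neighbourhood of the closed unit disk, apart from a simple pole at $1$.

\begin{lem}\label{expand}
Let $\zeta=1/\E e^{\eta S}$, with $\eta$ in a small complex disk around $0$. Then
\[
e^{\eta t}U_\zeta(dt)=\gamma\,m(dt)+\Delta_\eta(dt),\qquad g(t)=c\,e^{-\eta t+\ell(t)}\quad(t\in\G),
\]
where $\gamma$, $\Delta_\eta$, $c$ and $\ell(t)$ are analytic in $\eta$, $|\gamma|+\|\Delta_\eta\|\le C$, and
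\[
\log c=-\mu\eta+O(|\eta|^2),\qquad \ell(t)=\eta\,\ell_0(t)+O\big(|\eta|^2\min(1,e^{-\eps t})\big),\qquad \ell_0(t)=t+\mu-U(t).
\]
For $t\ge0$, moreover, $|\ell(t)|\le C|\eta|e^{-\eps t}$.
\end{lem}
\begin{proof}
Since $m*\nu=\nu(\G_+)m-\nu(t,\infty)m(dt)$, we have
\begin{equation}\label{Unu}
\|U*\nu-\nu(\G_+)m\|\le C\|\nu\|.
\end{equation}
The measure $F_\eta=\zeta e^{\eta t}F(dt)$ has total mass one and is analytic in $\eta$ for this norm. Hence $\nu_\eta=U*(F_\eta-F)$ has norm $O(|\eta|)$. From $(\delta_0-F_\eta)*U=\delta_0-\nu_\eta$ we get $e^{\eta t}U_\zeta=\sum_nF_\eta^{*n}=U*\sum_n\nu_\eta^{*n}$. A second use of \eqref{Unu} gives the first formula, with $\gamma=1$ and $\Delta_0=U-m$ at $\eta=0$.

For $\eta>0$ and $t\in\G_+$,
\[
g(t)=(1-\zeta)U_\zeta(t,\infty)=c\,e^{-\eta t}+(1-\zeta)\int_{(t,\infty)}e^{-\eta r}\Delta_\eta(dr),\qquad c=(1-\zeta)\gamma\int_{(0,\infty)}e^{-\eta r}m(dr).
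\]
The function $c$ extends analytically to the disk, with value $1$ at $\eta=0$, and the identity extends with it. So $|\ell(t)|\le C|\eta|e^{-\eps t}$, and Cauchy's estimates bound the second-order remainder. At $\eta=0$ the derivative of $\ell(t)$ is $t-U(t)-c'(0)$. It vanishes as $t\to\infty$, so $c'(0)=-\mu$. For $t<0$ we simply have $\ell(t)=\eta t-\log c$.
\end{proof}

\subsection{Bounding the residual service times}
Call a family of random variables \emph{light} if, for every $a$, the moments $\E e^{a|\cdot|}$ are bounded over the family for $s\ge s_0(a)$. By Jensen's inequality, integrals of a light family against measures of bounded total variation are again light.

Let $B(r)=\#\{j:b_j\le0,\ b_j+S_j>r\}$. For a signed measure $\nu$ on $\G_+$ put
\[
\hat B(\nu)=s^{-1/2}\int\big(B(r)-s\bar F_e(r)\big)\nu(dr).
\]

\begin{lem}\label{resid}
Fix $C_0$, and let $\nu$ range over the measures with $|\nu|[k,k+1)\le C_0$ for all $k$. Then the family $\hat B(\nu)$ is light, and $\E|\hat B(\nu)|\le C\int e^{-\eps r}|\nu|(dr)$.
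\end{lem}
\begin{proof}
\emph{Service starts.} Choose $\delta$ with $\PP(S>\delta)>0$. Whether $b_j>t$ is decided by $\mathcal G_{j-1}$, so the customers who start after time $t$ have i.i.d.\ service times. At most $s$ of those who start in $(t,t+\delta]$ can have $S_j>\delta$. Thus $K(t,t+\delta]$ is bounded by a sum of $s+1$ i.i.d.\ geometric variables. It follows that $K(t,t+\delta]/s$ is light, and hence so is $\Lambda=s^{-1}\sum_{b_j\le0}e^{\eps b_j}$.

\emph{Martingales.} Put $V_j=\nu[0,b_j+S_j)$ and $\Upsilon(\nu)=\sum_{b_j\le0}(V_j-\E[V_j|\mathcal G_{j-1}])$. We have $|V_j|\le C_0(1+S_j)\one\{S_j>-b_j\}$. So for small $|x|$ the conditional moment generating function at $x$ of the $j$th term is at most $\exp(Cx^2e^{\eps b_j})$. The exponential supermartingale and the Cauchy--Schwarz inequality give
\[
\E e^{a\Upsilon(\nu)/\sqrt s}\le\big(\E e^{4Ca^2\Lambda}\big)^{1/2}
\]
for large $s$. Thus $\Upsilon(\nu)/\sqrt s$ is light. Also $\E\Upsilon(\delta_r)^2\le s\bar F_e(r)$, whence $\E|\Upsilon(\nu)|\le C\sqrt s\int e^{-\eps r}|\nu|(dr)$.

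\emph{Increments.} For $u\le1$, Chernoff's bound gives $\PP(|A(0,u]-\lambda u|>x)\le Ce^{-\min(x,x^2/s)/C}$. So $(A(-u,0]-su)/((1+u)\sqrt s)$ is light over $u\ge0$, and by \eqref{z} so is $z(t)/\sqrt s$. For $u\in\G_+$ the measure $\delta_u*U-U$ has total variation at most $C(1+u)$. Letting $L\to\infty$ in Lemma~\ref{reed}(b) shows that $(Q(-u)-Q(0))/((1+u)\sqrt s)$ is light. Adding the two families, $(K(-u,0]-su)/((1+u)\sqrt s)$ is light over $u\in\G_+$.

Finally, for $r\in\G_+$,
\[
B(r)-s\bar F_e(r)=\Upsilon(\delta_r)+\int_{(r,\infty)}\big(K(r-u,0]-s(u-r)\big)F(du),
\]
and $\int_{(r,\infty)}(1+u-r)F(du)\le Ce^{-\eps r}$. Integrating against $\nu$ proves both claims.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Write $p=u\sqrt s$. We shall continue the transform
\[
L(u)=\int_\R e^{ux}\,\PP(\sqrt s\,W>x)\,dx=\frac{\sqrt s}p\,\E e^{pW}
\]
across its dominant pole.

\subsubsection{Factoring the integrand}
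For now let $p$ and $\zeta=1/\E e^{\eta S}$ be unrelated, with $\re p\ge0$ and $\eta=O(s^{-1/2})$. Let $\lceil r\rceil$ be the least point of $\G$ that is not below $r$. Then $g(t-r)=g(t-\lceil r\rceil)$ for $t\in\G$. On $\{I>0\}$ put
\[
X=s\log c+\eta\sum_{i=1}^s\lceil r_i\rceil,\qquad X_t=\sum_{i=1}^s\ell(t-\lceil r_i\rceil)-\ell(t),\qquad J_t=\sum_{k=0}^{I-1}\Big(\frac{g(t-)}{g(t)}\Big)^k,\qquad J=\sum_{k=0}^{I-1}e^{k\eta d},
\]
and let all four vanish on $\{I=0\}$. By Lemma~\ref{expand}, $\sqrt s$ times the right-hand side of \eqref{pk} equals
\begin{equation}\label{fact}
\int_{\G_+}e^{-\kappa t}\mathcal A_t\,(\gamma m+\Delta_\eta)(dt),\qquad \kappa=s\eta-p,\qquad \mathcal A_t=\frac{\sqrt s}{\lambda c}\,\E\big[e^{-pa_1}J_te^{X+X_t}\big].
\end{equation}
Define $\mathcal A$ like $\mathcal A_t$, with $Je^X$ in place of $J_te^{X+X_t}$. We claim that
\begin{equation}\label{amp}
|\mathcal A|+|\mathcal A_t|\le C,\qquad |\mathcal A_t-\mathcal A|\le Ce^{-\eps t},
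\end{equation}
with the expectations converging absolutely under the same bounds.

On $\{I>0\}$ we have $\#\{i:r_i>r\}=B(r)$. Hence, for $\psi(r)=\psi(0)+\nu[0,r)$ on $\G_+$,
\[
\sum_i\psi(\lceil r_i\rceil)-s\,\E\psi(\lceil S_e\rceil)=\sqrt s\,\hat B(\nu).
\]
The function $\psi(r)=r$ has $\nu=m$. The function $\psi(r)=\ell_0(t-r)$ has $\nu=\nu_t$, which is the reflection $\Delta_0(t-dr)$ on $[0,t]$ and is $-m$ on $(t,\infty)$. Note that $\int e^{-\eps r}|\nu_t|(dr)\le Ce^{-\eps t}$. By \eqref{ren}, $\E\ell_0(t-\lceil S_e\rceil)=\mu-\E\lceil S_e\rceil$ for all $t\in\G_+$. Letting $t\to\infty$ shows that both sides are zero. The terms of order $\sqrt s$ in $X$ and $X_t$ therefore cancel, and on $\{I>0\}$
\[
X=\eta\sqrt s\,\hat B(m)+O(1),\qquad X_t=\eta\sqrt s\,\hat B(\nu_t)+O\big(e^{-\eps t/2}+B(t/2)/s\big).
\]
Here $B(t/2)\le s$ and $\E B(t/2)\le s\bar F_e(t/2)$. By Lemma~\ref{resid}, $X$, $X_t$ and $I/\sqrt s=-\hat B(\delta_0)$ are light, and $\E|X_t|\le Ce^{-\eps t}$. Lemma~\ref{expand} also gives $g(t-)/g(t)=\exp(\eta d+O(|\eta|e^{-\eps t}))$, so that
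\[
|J|+|J_t|+e^{\eps t}|J_t-J|\le CIe^{CI/\sqrt s}.
\]
Now \eqref{amp} follows from $|e^{X_t}-1|\le|X_t|e^{|X_t|}$ and the inequality $\E[|X_t|G]\le(\E|X_t|)^{1/2}(\E[|X_t|G^2])^{1/2}$, valid for any $G\ge0$.

\subsubsection{Isolating the dominant pole}
From now on $\zeta=\E e^{-pT/\lambda}$. For bounded $u$ this determines an analytic $\eta=O(s^{-1/2})$. Taylor expansion gives $\eta=p/\lambda-\sigma^2p^2/(2\lambda^2)+O(s^{-3/2})$, so that
\begin{equation}\label{kappa}
\kappa=\kappa(u)\to\beta u-\tfrac12\sigma^2u^2
\end{equation}
locally uniformly. The limit has a simple zero at $\theta$, and its real part at $\theta+i\omega$ is $\frac12\sigma^2\omega^2$. By \eqref{amp}, the integral \eqref{fact} is the sum of
\begin{equation}\label{pole}
\gamma\mathcal A/\kappa\quad(\text{if }d=0),\qquad\qquad \gamma\mathcal A\,d/(1-e^{-d\kappa})\quad(\text{if }d>0),
\end{equation}
and a function that is analytic and bounded where $\re\kappa>-\eps/2$.

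Fix a small $\delta>0$ and consider the rectangle $|\re u-\theta|\le\delta$, $|\im u|\le2$. For large $s$ we have $\re\kappa>-\eps/2$ there. By Hurwitz's theorem the denominator in \eqref{pole} has exactly one zero $\theta_s$ in the rectangle. This zero is simple and real, $\kappa(\theta_s)=0$ and $\theta_s\to\theta$. The equation $\kappa=0$ means $\E e^{p(S/s-T/\lambda)}=1$, which by convexity has at most one positive root. So $p_0=\theta_s\sqrt s$. For real $u\in[\theta-\delta,\theta_s)$ we have $\kappa>0$, and $L(u)$ is finite and equal to \eqref{fact}. Consequently $(\theta_s-u)L(u)$ continues to an analytic function on the rectangle, bounded uniformly in $s$. Let $h_s$ be its value at $\theta_s$.

Next let $|\re u-\theta|\le\delta$ and $|\im u|\ge1$. The ratio $\zeta/\E e^{-\re p\,T/\lambda}$ is the characteristic function of a tilted law of $T$, at an argument of modulus at least $s^{-1/2}$. For large $s$ these tilted laws all dominate one fixed nonzero absolutely continuous measure. Hence, for some $c_0>0$,
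\[
|\zeta|\le\zeta'=e^{-c_0/s}\,\E e^{-\re p\,T/\lambda}.
\]
The integrand in \eqref{pk} is dominated by its value at $(\re p,\zeta')$. For that pair, $\kappa$ equals $\kappa(\re u)+c_0+o(1)$, which exceeds $c_0/2$ if $\delta$ is small. By \eqref{fact} and \eqref{amp}, the integral converges absolutely and is bounded. We conclude that $L(u)-h_s/(\theta_s-u)$ is analytic and bounded in the whole strip $|\re u-\theta|<\delta$, uniformly in large $s$, and that $h_s$ is bounded.

\subsubsection{Shifting the contour}
Let $G(x)=\PP(\sqrt s\,W>x)$, and let $k_a$ be the triangular probability density on $[-a,a]$, $a\le1$. In the strip, $|\int e^{ux}k_a(x)\,dx|\le C/(1+a^2|\im u|^2)$. Write $G*k_a$ by Laplace inversion on a line to the left of $\theta_s$, and move the line to $\re u=\theta_s+\delta/2$. This gives
\[
G*k_a(x)=e^{-\theta_sx}\big(h_s+O(a)+O(a^{-1}e^{-\delta x/2})\big).
\]
By monotonicity, $G*k_a(x+a)\le G(x)\le G*k_a(x-a)$. The choice $a=e^{-\delta x/4}$ yields
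\begin{equation}\label{Gx}
G(x)=e^{-\theta_sx}\big(h_s+O(e^{-\delta x/4})\big),\qquad x\ge0.
\end{equation}
Let $s\to\infty$ at a continuity point $x$ of the law of $Y$, and then let $x\to\infty$. Proposition~\ref{limit} and Theorem~\ref{T2} show that $h_s\to h>0$. This proves \eqref{Wtail}.

Finally insert \eqref{Gx} in \eqref{little} and use $\E e^{-pa_N}=\lambda(1-\zeta)\zeta^{N-1}/p$. At $p=p_0$ we have $\zeta=1/Z_0$, and at $p=p_0+\delta\sqrt s/4$ we have $\zeta\le e^{-\delta/(8\sqrt s)}/Z_0$. This gives \eqref{Qtail}, with $\tilde h_s=h_s\lambda(Z_0-1)/p_0\to h$.\qed

\section{The front factor and heavy tails}\label{s5}
This section concerns only the Gaussian process $\xi$ and does not use Section~\ref{s4}.

\subsection{Finite variance}
Assume $\E S^2<\infty$. In this subsection all time arguments lie in $\G$. Put $\bar v(t)=v(t)-\sigma^2t=2\int_0^t(U(u)-u-\frac12\E S^2)\,du$. This function is Lipschitz, and its increments over intervals of fixed length tend to zero. Therefore $\bar v(t)=o(t)$ and
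\begin{equation}\label{vinc}
\sup_{u\ge-t}\frac{|\bar v(t+u)-\bar v(t)|}{1+|u|}\to0,\qquad t\to\infty.
\end{equation}
In particular $\chi(u)/|u|\to-\beta$ almost surely as $|u|\to\infty$. By \eqref{ren}, $\bar v=2U*\varrho$ with $\varrho(t)=\frac12\E S^2\,\bar F_e(t)-\int_t^\infty\bar F_e$. The key renewal theorem gives
\begin{equation}\label{v0}
\bar v(t)\to2\int_{\G_+}\varrho\,dm=v_0\in[-\infty,\infty),
\end{equation}
with $v_0$ as in \eqref{h}. In the lattice case the term $-d^2/6$ is the error of the trapezoidal rule, since $\varrho$ is piecewise quadratic.

\begin{lem}\label{value}
Let $f$ be continuous, with $f(u)/|u|\to-\beta$ as $|u|\to\infty$. Then $\M f=\lim_{t\to\infty}\V f(-t)$ exists and is finite. If $t_n\to\infty$ and $\sup_{u\ge-t_n}|f_n(u)-f(u)|/(1+|u|)\to0$, then $\V f_n(-t_n)\to\M f$.
\end{lem}
\begin{proof}
Suppose $|\tilde f(u)-f(u)|\le\delta(1+|u|)$ for $u\ge a$, with $\delta\le\beta/4$. Then $-C(1+|u|)\le\tilde f(u)\le C-\beta|u|/2$ there. Mean overshoots are bounded, so stopping at the first positive point shows that $\V\tilde f(a)\ge-C(1+a^+)$. A rule within $1$ of optimal, for $f$ or for $\tilde f$, therefore has $\E|a+R_\tau|\le C(1+a^+)$. Hence
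\[
|\V\tilde f(a)-\V f(a)|\le C\delta(1+a^+).
\]
This reduces the second claim to the first. Applied to translates of $f$, it also shows that $\V f$ is continuous.

The function $\V f$ has at most linear growth and satisfies $\V f=\max(f,\E\V f(\cdot+S))$. It is bounded on the negative axis, where $f\to-\infty$. So there is an $L$ with $\V f(a)=\E\V f(a+S)$ for $a\le-L$. Then $\V f(-t)=\int\V f(y-L)\,\Gamma_{t-L}(dy)$ for $t\ge L$. This converges, because $\Gamma_t$ converges weakly together with its mean.
\end{proof}

For a function $f$ on $\G\cap[-t,\infty)$ put $\rho(f)=\sup e^{2\theta f}/\int e^{2\theta f}dm$.

\begin{lem}\label{rho}
Let $f$ be a continuous Gaussian process on $\G\cap[-t,\infty)$, $t\ge0$, with $f(0)=0$ and $\Var(f(u)-f(u'))\le C_0|u-u'|$. Suppose that its mean is $C_0$-Lipschitz and at most $C_0-|u|/C_0$. Then every moment of $\rho(f)$ is bounded in terms of $C_0$, $\theta$ and $d$.
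\end{lem}
\begin{proof}
If $d>0$, then $\rho\le1/d$. Let $d=0$. If the maximum is attained in $[n,n+1]$, then $\log\rho$ is at most $2\theta$ times the oscillation of $f$ on $[n-1,n+2]$, which has uniformly Gaussian tails. This event requires $\sup_{[n,n+1]}f\ge0$, so it has probability at most $Ce^{-|n|/C}$. Apply the Cauchy--Schwarz inequality and sum over $n$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}}
\emph{Localization.} Put $\omega(t)=e^{2\theta\xi(t)}/\int_{\G_+}e^{2\theta\xi}dm$ and $y_t=\xi(t)-x$. Then
\begin{equation}\label{mix}
\PP(Y>x)=\int_{\G_+}\E[\omega(t);Y>x]\,m(dt).
\end{equation}
On $\{Y>x\}$ the supremum of $\xi$ over $\G_+$ exceeds $x$, so
\begin{equation}\label{dom}
\omega(t)\le\rho(\xi)X_t,\qquad X_t=\min(1,e^{2\theta y_t})=e^{\theta y_t-\theta|y_t|}.
\end{equation}
Fix $\eps\in(0,1)$, and let $\mathcal B_t$ be the event that $|\beta t-x|>\eps x$ or $|y_t|>\eps x$. For $|\delta|\le1$,
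\[
\E X_t\le\E e^{\theta(1+\delta)y_t}=\exp\big(-\theta x+\theta\delta((1+\delta)\beta t-x)+O(|\bar v(t)|)\big).
\]
Take $\delta=\eps/2$ when $\beta t<(1-\eps)x$, and $\delta=-\eps/4$ when $\beta t>(1+\eps)x$. For the other $t$ use $X_t\le e^{\theta y_t-\theta\eps x}$ on $\mathcal B_t$. In all cases $\E[X_t;\mathcal B_t]\le Ce^{-\theta x-c(x+t)}$ for some $c>0$.

Since $X_t\le1$ and $\rho(\xi)$ has all moments, H\"older's inequality with an exponent close to one shows that the events $\mathcal B_t$ contribute $O(e^{-(\theta+c')x})$ to \eqref{mix}, with $c'>0$. The same bound holds for the part of $\Psi(x)$ with $|\beta t-x|>\eps x$. On the other hand $\Psi(x)\ge e^{-\theta x-o(x)}$. So we may let $\eps=\eps(x)\to0$ slowly and keep only $|\beta t-x|\le\eps x$ and $|y_t|\le\eps x$, with an error $o(\Psi(x))$.

\emph{The local picture.} Given $y_t=y$, the process $\xi(t+u)-\xi(t)$, $u\ge-t$, has the law of
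\[
f(u)=\xi_0(u)-\beta u+\vartheta\,k_t(u),\qquad k_t(u)=\tfrac12\big(v(t+u)-v(t)-v(|u|)\big),\qquad \vartheta=\frac{x+y+\beta t+\xi_0(-t)}{v(t)}.
\]
In the range that we kept, $\vartheta\to\theta$ almost surely, and $\E\vartheta\to\theta$. Moreover
\[
f(u)-\chi(u)=(\vartheta-\theta)k_t(u)+\tfrac\theta2\big(\bar v(t+u)-\bar v(t)\big),
\]
and $k_t$ is Lipschitz uniformly in $t$. By \eqref{vinc}, $f$ converges to $\chi$ in the sense of Lemma~\ref{value}, and it satisfies the hypotheses of Lemma~\ref{rho} uniformly.

We have $Y=x+y+\V f(-t)$ and $\omega(t)=1/\int e^{2\theta f}dm\le\rho(f)$. So for all but countably many $y$, and uniformly in $t$,
\[
\E[\omega(t);Y>x\mid y_t=y]\to\E\bigg[\frac{\one\{\M\chi>-y\}}{\int_\G e^{2\theta\chi}dm}\bigg].
\]
The density of $y_t$ at $y$ is $\varphi_t\exp(-\theta_ty-y^2/(2v(t)))$. Here $\varphi_t$ is its value at $0$ and $\theta_t=(x+\beta t)/v(t)\to\theta$. By \eqref{dom}, the product of this density and the conditional expectation is at most $C\varphi_te^{-\theta|y|/2}$. We integrate over $y$ by dominated convergence and use $\varphi_t/\theta\sim\PP(\xi(t)>x)$. The result is $\PP(Y>x)\sim\mathcal H'\Psi(x)$, with
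\[
\mathcal H'=\E\bigg[\frac{e^{\theta\M\chi}}{\int_\G e^{2\theta\chi}dm}\bigg].
\]
This constant is positive. It is finite because $e^{\theta\M\chi}\le\sup e^{2\theta\chi}$.

\emph{The constants.} Under the probability measure $e^{\theta\chi(t)}d\PP$, the process $\chi(t+\cdot)-\chi(t)$ has the law of $\chi$, as a computation of its mean shows (compare \cite[Lemma~1]{DY}). The functional $G(\chi)=e^{\theta\M\chi}/\int e^{\theta\chi}dm$ is unchanged by time shifts and by adding constants. Hence
\[
\mathcal H'=\int_\G\E\bigg[e^{\theta\chi(t)}G(\chi)\frac{e^{2\theta\chi(0)}}{\int e^{2\theta\chi}dm}\bigg]m(dt)
=\int_\G\E\bigg[G(\chi)\frac{e^{2\theta\chi(-t)}}{\int e^{2\theta\chi}dm}\bigg]m(dt)=\mathcal H,
\]
which proves \eqref{Psi}.

Let $\varphi_t^\circ$ be $\varphi_t$ with $v(t)$ replaced by $\sigma^2t$. In our range, $\varphi_t/\varphi_t^\circ\sim\exp((\frac12\theta^2+o(1))\bar v(t))$. We have $\int_0^\infty\varphi_t^\circ\,dt=e^{-\theta x}/\beta$. This integral is concentrated where $\beta t-x=O(\sqrt x)$, and its integrand is unimodal with maximum $O(x^{-1/2}e^{-\theta x})$. So the same asymptotics hold over our range and with $m$ in place of $dt$. By \eqref{v0}, $e^{\theta x}\Psi(x)\to e^{\theta^2v_0/2}/(\beta\theta)$, and this limit is zero exactly when $\E S^3=\infty$.\qed

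\subsection{Infinite variance: proof of Theorem \ref{T3}}
Put $H=(3-\alpha)/2\in(\frac12,1)$. We use Karamata's theorem, Potter's bounds and the monotone density theorem \cite[Ch.~1]{BGT}. By \eqref{ren} and Blackwell's theorem, $U(t)-t\sim\int_0^t\bar F_e$. Hence
\begin{equation}\label{vrv}
v'(t)\sim\frac{2t^2\bar F(t)}{(\alpha-1)(2-\alpha)},\qquad v(t)\sim\frac{tv'(t)}{2H}.
\end{equation}
For integers $n\ge1$ put $\theta_n=(x+\beta n)/v(n)$, $\Lambda_n=(x+\beta n)^2/(2v(n))$ and $\Lambda=\min_n\Lambda_n$. Let $t_x=Hx/(\beta(1-H))$ and $\vartheta=2\beta/v'(t_x)$. Then $\Lambda$ is regularly varying in $x$ with index $2-2H$, and $\vartheta\sim(2-2H)\Lambda/x$. For $n\sim t_x$ we have $\Lambda_n\sim\Lambda$ and $\theta_n\sim\vartheta=x^{\alpha-2+o(1)}$. We shall show that, given $M>x$,
\begin{equation}\label{loss}
\vartheta\,(M-Y)\to\beta^2/2\quad\text{in probability}.
\end{equation}

\subsubsection{The supremum}
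Let $O_n$ be the oscillation of $\xi$ on $[n,n+1]$. Splitting according to whether $O_n>\sqrt{x+n}$ gives, uniformly in $n$,
\[
\PP\Big(\sup_{[n,n+1]}\xi>x\Big)\le e^{-(1-o(1))\Lambda_n}+Ce^{-(x+n)/C},
\]
with the first term absent for $n=0$. Conversely, $\PP(M>x)\ge e^{-\Lambda_n}/(C\sqrt{\Lambda_n})$ for every $n\ge1$. For fixed $\eps$, the ratio $\Lambda_n/\Lambda$ stays away from one when $|n/t_x-1|>\eps$, and it is at least $(n/x)^{1-H}/C$ when $n\ge x$. Summing over $n$ gives $\log\PP(M>x)\sim-\Lambda$. It also shows that, for some $\eps(x)\to0$, the intervals with $|n/t_x-1|>\eps(x)$ contribute only $o(\PP(M>x))$. From now on $n$ is one of the remaining integers.

Let $\Phi$ be the standard normal distribution function. As $M$ is a convex function of a Gaussian process, Ehrhard's inequality \cite{Ehr} says that $G(x)=\Phi^{-1}(\PP(M\le x))$ is concave. Since $G^2/2\sim\Lambda$, the monotone density theorem gives $GG'\sim\vartheta$ for the right derivative. Therefore
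\begin{equation}\label{haz}
\PP(M>x+y/\vartheta)\sim e^{-y}\,\PP(M>x)\qquad\text{for every }y\ge0.
\end{equation}
As $Y\le M$, the theorem follows from \eqref{loss} and \eqref{haz}.

\subsubsection{The path near its maximum}
Let $\PP_n$ have density proportional to $e^{\theta_n\xi(n)}$. Under $\PP_n$ the process $\tilde\xi=\xi-\mu_n$ has the law of $\xi_0$, where
\[
\mu_n(t)=-\beta t+\tfrac12\theta_n\big(v(t)+v(n)-v(|t-n|)\big).
\]
Fix a small $\gamma>0$. Let $\Omega_n$ be the event that
\begin{equation}\label{good}
|\tilde\xi(t)-\tilde\xi(n)|\le x^\gamma(1+|t-n|)^{H+\gamma}\quad\text{for all }t\ge0.
\end{equation}
By Dudley's and Borell's inequalities on dyadic blocks \cite{AT}, $\PP_n(\Omega_n^c)$ decays faster than any power of $x$. The function $\mu_n$ is $C$-Lipschitz on $[0,2n]$, so $O_n$ has uniformly Gaussian tails under $\PP_n$. Now
\[
\PP\Big(\sup_{[n,n+1]}\xi>x,\ \Omega_n^c\Big)\le e^{-\Lambda_n}\,\E_n[e^{\theta_nO_n};\Omega_n^c],
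\]
and $e^{-\Lambda_n}\le Cx\,\PP(M>x)$. The sum over $n$ is therefore $o(\PP(M>x))$. In proving \eqref{loss} we may thus assume that $M$ is attained in some $[n,n+1]$ for which $\Omega_n$ holds. Then $M-\xi(n)=O(x^\gamma)=o(1/\vartheta)$. The rest of the argument is deterministic and uniform over such paths.

By \eqref{vrv}, locally uniformly in $u\ge-1$,
\begin{equation}\label{psi}
\frac{\mu_n(n)-\mu_n(n+nu)}{\beta n}\to\psi(u)=u+\frac{1+|u|^{2H}-(1+u)^{2H}}{2H}.
\end{equation}
For $u\ge1$ the left side is $u+O(u^{H+\gamma})$, because $|v(n+y)-v(n)-v(y)|\le2\sqrt{v(n)v(y)}$. In particular $|\mu_n(n)-\mu_n(n+y)|\le Cy$ for all $y\ge0$. The function $\psi$ is positive except at $0$. On $(0,\infty)$ its derivative increases from $0$ to $1$, and $\psi''(u)=(2-\alpha)(u^{1-\alpha}-(1+u)^{1-\alpha})$.

By \eqref{ren}, \eqref{vrv} and the elementary renewal theorem, for $u>0$,
\begin{equation}\label{over}
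\bar\Gamma_n(nu)\sim n\bar F(n)\int_0^1(1+u-w)^{-\alpha}dw\sim\frac\beta{n\vartheta}\,\psi''(u).
\end{equation}
Also $\bar\Gamma_n(y)\le C\min(\bar F_e(y),n\bar F(y))$.

\subsubsection{The cost of stopping}
First stop at the first point beyond $n$. Up to $o(1/\vartheta)$, the loss relative to $M$ is $\int(\xi(n)-\xi(n+y))\Gamma_n(dy)$. By \eqref{good} and the bound on $\bar\Gamma_n$, the part due to $\tilde\xi$ is $O(x^{\max(0,H+1-\alpha)+3\gamma})$. This is $o(1/\vartheta)$ for small $\gamma$, since $H<1$. In the part due to $\mu_n$, the ranges $y<\delta n$ and $y>n/\delta$ contribute a fraction of $1/\vartheta$ that vanishes with $\delta$, by Karamata's theorem. So \eqref{psi} and \eqref{over} give
\begin{equation}\label{half}
\vartheta(M-Y)\le\beta^2\int_0^\infty\psi'(u)\psi''(u)\,du+o(1)=\tfrac12\beta^2+o(1).
\end{equation}

Conversely, let $\tau$ be any rule with $\E_R[M-\xi(R_\tau)]=O(1/\vartheta)$, and fix $\delta>0$. By \eqref{good} and \eqref{psi}, uniformly in $u\ge-1$ with $|u|\ge\delta$,
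\[
M-\xi(n+nu)\ge(1-o(1))\,\beta n\min(\psi(u),1/\delta).
\]
Thus $R_\tau\le(1-\delta)n$ has probability $O(1/(n\vartheta))=o(1)$. On $[0,(1-\delta)n]$ the occupation measure $\sum_k\PP(\tau>k,R_k\in dr)$ therefore differs from $U$ by a measure of mass $o(n)$. For $u\ge\delta$, the probability that the walk jumps from this interval to beyond $n+nu$ before it is stopped is then asymptotic to
\[
n\bar F(n)\int_0^{1-\delta}(1+u-w)^{-\alpha}dw.
\]
As $\psi$ increases on $(0,\infty)$, the loss after such a jump is at least $(1-o(1))\beta n\min(\psi(u),1/\delta)$, whatever the rule does next. In all other cases the loss is nonnegative. Integrating over $u$ and letting $\delta\downarrow0$, we recover the integral in \eqref{half} by monotone convergence. This proves \eqref{loss}.\qed

\subsection{Connection with the Gaussian random walk}
For Poisson arrivals and $S\equiv1$ we have $\G=\mathbb Z$ and $R_n=n$. Then $Y$ is the maximum of the Gaussian random walk with drift $-\beta$, as in \cite{JMM}, and $h$ is the constant $h(\beta)$ of \cite{CP,JvL}. The denominator in \eqref{pole} vanishes whenever $\kappa\in2\pi i\mathbb Z$. By \eqref{kappa} this happens near $u=\beta+\sqrt{\beta^2-4\pi ik}$, and these points correspond to the dominated poles $Z_k$ of \cite{JvL}. They are thus an effect of the lattice structure of the service times.

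\appendix
\section{Proof of Proposition \ref{limit}}
All times lie in $\G$. We use the following remark repeatedly. Suppose that measurable processes converge in finite-dimensional law, with second moments bounded uniformly in $s$ by a function that is integrable for a probability measure $\pi$. Then their integrals against $\pi$ converge jointly with them. Indeed, an average over $n$ independent $\pi$-distributed times approximates the integral in $L^2$ within $C/\sqrt n$, uniformly in $s$.

\emph{The driving process.} Lemma~\ref{reed} gives $\E|Q(-u)-Q(0)|=o(s)$ for fixed $u$. So $K(t,t']/s\to t'-t$ in $L^1$. Consider the martingale sums in \eqref{z} at times $t_1\le t_2$. Their predictable covariance is
\[
\sum_{b_j\le t_1}F(t_1-b_j)\bar F(t_2-b_j)=\iint K(t_2-u,t_1-u']\,F(du)F(du'),
\]
where reversed intervals are empty. Divided by $s$, this converges in $L^1$ to $\int_0^\infty F(u)\bar F(u+t_2-t_1)\,du$. The differences are bounded, so the martingale central limit theorem \cite[Cor.~3.1]{HH} applies conditionally on the arrivals. Combined with the central limit theorem for $A$, it shows that $\hat z=z/\sqrt s$ converges in finite-dimensional law to a stationary Gaussian process $z_\infty$. This process has mean $-\beta$ and covariance
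\begin{equation}\label{cov}
c_a^2\int_0^\infty\bar F(u)\bar F(u+t)\,du+\int_0^\infty F(u)\bar F(u+t)\,du,\qquad t\ge0.
\end{equation}

We may take $z_\infty(-t)=\int(\xi(t+u)-\xi(t))F(du)$. To see this, recall that $\xi_0$ has the covariance of $c_a$ times a Brownian motion plus an independent stationary renewal process. The Brownian motion gives the first term of \eqref{cov}. Let the renewal process have epochs $b_j$, gaps $S_j$ and counts $K$. Exactly one gap covers each time $t$, so $1-\int K(t-u,t]F(du)$ equals the martingale sum in \eqref{z}. Its covariance is the second term.

\emph{Approximation from below.} Put $q=Q/\sqrt s$ and $i=I/\sqrt s$. Define $y^0=0$ and
\[
y^{k+1}=(\hat z+F*y^k)^+,\qquad i^k=(\hat z+F*y^k)^-.
\]
By Lemma~\ref{reed}(a), $y^k\le y^{k+1}\le q$ and $i^k\ge i$. Define $y^k_\infty$ and $i^k_\infty$ in the same way from $z_\infty$. For fixed $k$, the processes $y^k$ and $i^k$ are bounded in $L^2$ and converge in finite-dimensional law to $y_\infty^k$ and $i_\infty^k$. By dynamic programming and optional stopping,
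\[
y^k_\infty(0)=\sup_{\tau\le k}\E_R\sum_{n<\tau}z_\infty(-R_n)=\sup_{\tau\le k}\E_R\,\xi(R_\tau)\uparrow Y .
\]
Since $\E Y\le\E M<\infty$, the numbers $\eps_k=\E y_\infty^{k+1}-\E y_\infty^k$ tend to zero. The limits $y_\infty$ and $i_\infty$ as $k\to\infty$ satisfy $y_\infty-i_\infty=z_\infty+F*y_\infty$. Hence $\E i_\infty=\beta$, and $c=\E(i_\infty\wedge1)>0$.

\emph{The gap.} Put $D=q-y^k\ge0$ and $e=i^k-i\ge0$. Then $\E e=\E y^{k+1}-\E y^k\to\eps_k$ as $s\to\infty$, and
\[
F*D=q-y^{k+1}+e\le D+e .
\]
Let $\pi_n=n^{-1}\sum_{j<n}F^{*j}$ and $\Theta=\int(i(t)\wedge1)\,\pi_n(dt)$. Iterate the last inequality, and note that $D(0)=0$ when $i(0)>0$. By stationarity,
\[
\E[D(0)\Theta]=\E\big[(i(0)\wedge1)\,\pi_n*D(0)\big]\le n\,\E e .
\]
Also $\Theta\ge\int(i^k\wedge1)\,d\pi_n-\int e\,d\pi_n$. The first integral converges in law to a variable that is at least $\Theta_n^\infty=\int(i_\infty\wedge1)\,d\pi_n$. So for every $\delta>0$,
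\[
\limsup_{s\to\infty}\PP(D(0)>\delta)\le\PP(\Theta_n^\infty\le c/2)+\frac{4\eps_k}c+\frac{4n\eps_k}{c\delta}.
\]
The covariance \eqref{cov} tends to zero, so the Gaussian process $z_\infty$ is mixing, and so is $i_\infty$. As $\pi_n$ gives mass $O(1/n)$ to every unit interval, $\Theta_n^\infty\to c$ in $L^2$. Letting $k\to\infty$ and then $n\to\infty$ shows that $q(0)$ converges in law to $Y$. The statement for $W$ follows from \eqref{little}, because $\sqrt s\,a_{\lceil x\sqrt s\rceil}\to x$ in probability.\qed

\end{document}
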